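\documentclass[12pt,fleqn]{article}
\usepackage[margin=0.8in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cs}{c_{\mathrm{sine}}}
\newcommand{\ca}{\chi_{\mathrm{Airy}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
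\DeclareMathOperator{\av}{av}

\title{Airy-kernel determinant on several intervals:\\ an exact formula and uniform asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We write the probability of several gaps at the edge of the Gaussian Unitary Ensemble exactly, as a $\theta$-function expression times a regularized determinant of a Szeg\H o kernel. We deduce large gap asymptotics with an error bound of optimal order, uniform in the endpoints and in the number of gaps. We also obtain asymptotics which remain valid when gaps merge, when they shrink, and when the unbounded gap moves off to infinity.
\end{abstract}

\section{Introduction}
For $n\ge0$ and real $e_0>e_1>\dots>e_{2n}$, set
\[
J=J_0\cup\dots\cup J_n,\qquad J_0=(e_0,+\infty),\qquad J_j=(e_{2j},e_{2j-1}).
\]
We call the $J_j$ gaps. The components $E_j=[e_{2j-1},e_{2j-2}]$, $1\le j\le n$, and $E_{n+1}=(-\infty,e_{2n}]$ of $E=\R\setminus J$ are called bands. The probability that the Airy point process has no points in $J$ is
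\[
P(J)=\det(I-K^{\mathrm{Ai}})_J,\qquad
K^{\mathrm{Ai}}(x,y)=\frac{\mathrm{Ai}(x)\mathrm{Ai}'(y)-\mathrm{Ai}'(x)\mathrm{Ai}(y)}{x-y}.
\]

For $n=0$ this is the Tracy--Widom distribution $F(e_0)$ \cite{TW}. Let $F_{\mathrm{sine}}(h)$ be the corresponding determinant of the kernel $\sin(x-y)/\pi(x-y)$ on $(-h,h)$. As $t,h\to+\infty$,
\be\label{one}
F(-t)\sim e^{\ca}t^{-1/8}e^{-t^3/12},\qquad F_{\mathrm{sine}}(h)\sim e^{\cs}h^{-1/4}e^{-h^2/2},
\ee
where $\ca=\frac1{24}\log2+\zeta'(-1)$ \cite{DIK,BBD} and $\cs=\frac1{12}\log2+3\zeta'(-1)$ \cite{Kr,Eh}.

For $n=1$ and fixed negative endpoints, Krasovsky and Maroudas \cite{KM} found $\log P(sJ)$ up to $o(1)$ as $s\to\infty$. The expansion without the constant was obtained independently by Blackstone, Charlier and Lenells \cite{BCL1}, who considered bounded $J$ in \cite{BCL2}. For the sine kernel, several fixed gaps were treated by Deift, Its and Zhou \cite{DIZ}. Fahs and Krasovsky found the constant for two gaps, proposed a formula for more gaps, and described the merging of two gaps \cite{FK1,FK2}. The constant for multi-cut Hankel determinants is in \cite{CFWW}. Our aim is to let both the endpoints and their number vary freely. We first fix some notation.

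Let $p(z)=\prod_k(z-e_k)$, with $p^{1/2}$ analytic off $E$ and positive on $J_0$. Let $q(z)=z^{n+1}-\frac12(\sum_ke_k)z^n+\cdots$ be the polynomial with $\int_{J_j}q\,p^{-1/2}dx=0$ for $1\le j\le n$. Set
\[
g(z)=\int_{e_0}^z\frac{q(\zeta)d\zeta}{p(\zeta)^{1/2}}=\frac23z^{3/2}+\frac{\alpha_1}{z^{1/2}}+\frac{\alpha_2}{z^{3/2}}+\cdots,\qquad
M=-\Re g,\qquad \kappa_k=\frac{2|q(e_k)|}{|p'(e_k)|^{1/2}}.
\]
We call $J$ \emph{admissible} if $q(e_0)\le0$. We will see that this is always so when $e_0<0$. For admissible $J$, we measure bands and gaps by
\[
N_j=\frac1\pi\int_{E_j}\frac{|q|}{|p|^{1/2}}dx\quad(1\le j\le n),\qquad h_j=\sup_{J_j}M\quad(0\le j\le n),
\]
and write $N=(N_1,\dots,N_n)$. Let $\omega=(\omega_1,\dots,\omega_n)$ be the harmonic measures of $E_1,\dots,E_n$ in $\C\setminus E$, and
\[
B_{ij}=\frac1{2\pi}\iint\nabla\omega_i\cdot\nabla\omega_j,\qquad \tau=i\pi B,\qquad
\theta(x)=\sum_{l\in\Z^n}e^{2\pi i\,l\cdot x+\pi i\,l\cdot\tau l}.
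\]
Here $\tau$ is a period matrix of the Riemann surface of $p^{1/2}$. With $\epsilon_k=(-1)^k$, define
\be\label{main}
\cT(J)=e^{-\alpha_2}\frac{\theta(N)}{\theta(0)}\prod_{i<k}(e_i-e_k)^{\epsilon_i\epsilon_k/8},\qquad
\cP(J)=e^{\ca}\big(2^{1/4}e^{\cs}\big)^n\,\cT(J)\prod_{k=0}^{2n}\kappa_k^{-1/8}.
\ee

\begin{theorem}\label{T1}
There is an absolute constant $C$ with the following property. For every $n\ge0$ and every admissible $J$ such that $r=\min\{N_1,\dots,N_n,h_0,\dots,h_n\}\ge C(n+1)$,
\be\label{bound}
|\log P(J)-\log\cP(J)|\le C\,\frac{n+1}{r}.
\ee
\end{theorem}

\begin{remark}
Under $J\mapsto sJ$, the numbers $N_j,h_j$ are multiplied by $s^{3/2}$. For $n=1$, \eqref{bound} therefore gives the theorem of \cite{KM} with error $O(s^{-3/2})$. If $e_0<0$, then $r\ge C^{-1}\min_k\int_{e_k}^{e_{k-1}}|x|^{1/2}dx$, where $e_{-1}=0$ (Section \ref{secg}). For example, with equally spaced endpoints in $[-2s,-s]$ the error tends to zero whenever $n=o(s^{3/4})$. The bound \eqref{bound} has the optimal order in both $n$ and $r$ (Section \ref{secsharp}).
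\end{remark}

Next we allow $r$ to stay bounded or to tend to zero. Define
\[
\sigma_0(h)=e^{-\ca}t^{1/8}e^{t^3/12}F(-t)\quad\text{with } h=\tfrac{\sqrt2}3t^{3/2},\qquad
\sigma(h)=e^{-\cs}h^{1/4}e^{h^2/2}F_{\mathrm{sine}}(h).
\]
With $\mathsf G$ the Barnes function, let
\[
W(l)=\frac{2^{2l^2-l}}{\pi^l}\frac{\mathsf G(l+1)^4}{\mathsf G(2l+1)}\quad(l\ge0),\qquad W(l)=0\quad(l<0),
\]
so that $W(l)=e^{\cs}l^{-1/4}(1+O(l^{-2}))$ as $l\to+\infty$. Let $Q=B^{-1}$ and $Q[x]=x\cdot Qx$. Denote by $\E$ the average over $\nu\in\Z^n$ with weights proportional to $e^{-Q[\nu-N]}$. Finally, set
\[
\varrho(J)=\min_{1\le j\le n}\max\{N_j,\min(h_{j-1},h_j)\},\qquad
\mathcal N=\{j:\ N_j^2\le\min(h_{j-1},h_j)\}.
\]

\begin{theorem}\label{T2}
Fix $n\ge1$ and let $e_1<0$.

{\rm(a)} Uniformly over admissible $J$, as $\varrho(J)\to\infty$,
\be\label{trans}
P(J)=\cP(J)\,\sigma_0(h_0)\prod_{j=1}^n\sigma(h_j)\;
\E\Big[\prod_{j\in\mathcal N}e^{-\cs}N_j^{1/4}W(\nu_j)\Big](1+o(1)).
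\ee
If $q(e_0)=0$, the product $\kappa_0^{-1/8}\sigma_0(h_0)$ stands for its limit $e^{-\ca}\varsigma^{1/16}F(0)$, where $\varsigma=p'(e_0)^{1/3}q'(e_0)^{-2/3}$.

{\rm(b)} Given $e_1,\dots,e_{2n}$, let $e^*$ be the smallest value of $e_0$ for which $q(e_0)=0$. Let $J^*$ and $\varsigma$ correspond to $e_0=e^*$. Then, as $\varrho(J^*)\to\infty$, uniformly for $e^*\le e_0\le+\infty$,
\be\label{soft}
P(J)=P(J^*)\,\frac{F((e_0-e^*)/\varsigma)}{F(0)}\,(1+o(1)).
\ee
\end{theorem}

The set $J$ is admissible for $e_0\le e^*$, so the two parts cover all values of $e_0$. For two intervals, the hypothesis can be made explicit.

\begin{cor}\label{two}
Let $J=(c,b)\cup(a,+\infty)$ with $c<b<0$ and $b<a\le+\infty$. Then \eqref{trans} for $a\le e^*$, and \eqref{soft} for $a\ge e^*$, hold uniformly as $c^2(\min\{a,0\}-c)\to\infty$.
\end{cor}

No lower bound on $b-c$ or $a-b$ is needed here. If $a<0$ and $c^2(a-c)$ is bounded, the second gap changes the probability only by a bounded factor, since $F(c)\le P(J)\le F(a)$.

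Theorem \ref{T2} gives no rate of convergence. It also excludes a band with bounded $N_j$ next to a gap with bounded $h_j$. There we expect the local factors to involve sine, Bessel or Hankel determinants on several intervals, and we do not treat that case.

Both theorems follow from an exact formula. Let $u=(u_1,\dots,u_n)$ be analytic off $(-\infty,e_0]$, with $2\Re u=\omega$ and $u(\infty)=0$. This is the Abel map. Let $\beta(z)=\prod_k(z-e_k)^{\epsilon_k/4}$, analytic off $E$. For $\xi\in\R^n$ set
\[
\Theta_\xi(x)=\frac{\theta(\xi+x)\theta(0)}{\theta(\xi)\theta(x)},\qquad
S[\beta](z,w)=\frac{\beta(z)/\beta(w)-\beta(w)/\beta(z)}{4\pi(z-w)},
\]
\[
S_\xi(z,w)=S[\beta](z,w)\,\Theta_\xi(u(z)+u(w)),\qquad K(z,w)=e^{g(z)+g(w)}S_N(z,w).
\]
Choose any $x_*>e_0$. Let $\Gamma$ consist of $J\cap(-\infty,x_*)$ with the measure $dm=2dx$, and of the two half-lines from $x_*$ to $x_*\pm i\infty$ with $dm=dz$. For a kernel $k$ and a measure $m$, write
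\[
\det(k,m)=\sum_{l\ge0}\frac1{l!}\int\det\big(k(z_i,z_j)\big)_{i,j=1}^l\,dm(z_1)\cdots dm(z_l).
\]
If the contour ends at $l$ branch points, let $m_\delta$ be $m$ with their $\delta$-neighbourhoods removed, and set $\Det(k,m)=\lim_{\delta\to0}\delta^{l/16}\det(k,m_\delta)$. Put
\[
\cD(J)=\Det(K,m),\qquad d_*=\Det\big(S[z^{1/4}],\ 2e^{-2\sqrt x}dx\text{ on }(0,\infty)\big).
\]

\begin{theorem}\label{T3}
These limits exist, and for all $n\ge0$ and all real $e_0>\dots>e_{2n}$,
\be\label{exact}
P(J)=e^{\ca}\big(2^{1/4}e^{\cs}\big)^nd_*^{-2n-1}\,\cT(J)\,\cD(J).
\ee
\end{theorem}

The formula is useful because $K$ is a positive definite kernel which can be estimated by potential theory, however the Riemann surface degenerates. Local Bessel parametrices and averaging over oscillations are not needed. To fix the constant we separate the gaps, an idea taken from \cite{FK2,KM}.

\begin{lemma}[Separation of gaps]\label{sep}
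Fix $t,a_1,\dots,a_n>0$. Let $e_0=-t$, and let $J_j$ have centre $-js$ and length $2a_j/\sqrt{js}$. Then $P(J)\to F(-t)\prod_jF_{\mathrm{sine}}(a_j)$ as $s\to\infty$.
\end{lemma}

We use several other known ideas. The $\theta$-function parametrix goes back to \cite{DIZ}, and its tau function and its expression by the Szeg\H o kernel to \cite{KK,Ko}. Hardy spaces of multivalued functions, and the removal of multipliers by Green functions, are due to Widom \cite{W}. Formula \eqref{exact} is in the spirit of the Borodin--Okounkov identity \cite{BO} and of the Hankel operator formulas in \cite{Eh}. The numbers $W(l)$ appear in \cite{FK1}, and the discrete Gaussian law is familiar from multi-cut ensembles \cite{BG}.

We prove Lemma \ref{sep} in Section \ref{secsep} and recall a differential identity in Section \ref{secdi}. In Section \ref{secRH} we estimate $K$ and obtain \eqref{exact} up to a constant. Section \ref{secD} contains the asymptotics of $\cD$, and Section \ref{secproof} completes the proofs. From now on $C,c$ denote positive constants. They are absolute in Sections \ref{secg}, \ref{secout} and \ref{seclarge}.

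\section{Separation of gaps: Proof of Lemma \ref{sep}}\label{secsep}
Map $J_j$ affinely onto $(-a_j,a_j)$ for $j\ge1$. By the asymptotics of $\mathrm{Ai}$ and $\mathrm{Ai}'$ at $-\infty$, the rescaled kernel on $J_j\times J_j$ tends uniformly to the sine kernel (cf.\ \cite[Section 2]{KM}). The off-diagonal blocks tend to zero in the Hilbert--Schmidt norm, because $|x-y|\ge s/2$ there. The block on $J_0$ does not depend on $s$. For nonnegative operators, norm convergence together with convergence of the traces implies trace norm convergence \cite[Chapter 2]{Si}. Hence the determinants converge. \qed

\section{Differential identity}\label{secdi}
Let $\sigma_+=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$, $\sigma_-=\sigma_+^T$, $\sigma_3=\mathrm{diag}(1,-1)$, $\mathsf N=\frac1{\sqrt2}\left(\begin{smallmatrix}1&1\\-1&1\end{smallmatrix}\right)e^{-i\pi\sigma_3/4}$, and $\partial_k=\partial/\partial e_k$. We recall the construction of \cite[Section 3]{KM}, in which the number of intervals plays no role.

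Multiply the solution of the Riemann--Hilbert (RH) problem of the integrable operator $K^{\mathrm{Ai}}$ on $J$ by the Airy model matrix with its lenses closed. The result $Y$ is analytic off $E$, has determinant $1$ and at most logarithmic singularities, and satisfies $Y_+=Y_-(I+\sigma_+)$ on $E$. Its first column is entire, and
\[
\cR(z,w)=\frac{(Y(w)^{-1}Y(z))_{21}}{2\pi i(z-w)}
\]
is the kernel of $K^{\mathrm{Ai}}(I-1_JK^{\mathrm{Ai}})^{-1}$. In particular, $\partial_k\log P=\epsilon_k\cR(e_k,e_k)$.

We open the lenses all the way to $\Gamma$. Set $X=Y(I\mp\sigma_-)$ for $\Re z<x_*$, $\pm\Im z>0$, and $X=Y$ for $\Re z>x_*$. Then
\be\label{X}
\begin{aligned}
&X_+=X_-(\sigma_+-\sigma_-)\ \text{ on }E,\qquad X_+=X_-\Big(I-\frac{dm}{dz}\sigma_-\Big)\ \text{ on }\Gamma,\\
&X(z)=(I+O(1/z))\,z^{-\sigma_3/4}\,\mathsf N\,e^{-\frac23z^{3/2}\sigma_3},\qquad z\to\infty.
\end{aligned}
\ee
Near $e_k$ we have $Y=\widehat Y\big(I+\frac{\epsilon_k}{2\pi i}\log(\epsilon_k(z-e_k))\sigma_+\big)$ with $\widehat Y$ analytic. So the residue of $\frac12\tr(Y'Y^{-1})^2$ at $e_k$ is $\frac{\epsilon_k}{2\pi i}(\widehat Y^{-1}\widehat Y')_{21}(e_k)=\epsilon_k\cR(e_k,e_k)$. Thus
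\be\label{di}
\partial_k\log P=\Res_{e_k}\tfrac12\tr(X'X^{-1})^2.
\ee

\section{Solution to the Riemann--Hilbert problem for $X$}\label{secRH}

\subsection{The $g$-function}\label{secg}
The polynomial $q$ has a zero $x_j$ in each bounded gap. Its remaining zero is $x_0=\frac12\sum_ke_k-\sum_{j\ge1}x_j$, and $J$ is admissible exactly when $x_0\ge e_0$. The function $M$ is continuous, harmonic off $E$, and zero on $E$. For admissible $J$, its Laplacian is $2\pi\mu$, where $d\mu=\pi^{-1}\Im g'_+dx=\pi^{-1}|q||p|^{-1/2}dx$ on $E$. For other $J$, we define $\mu$ by the first expression and set $N_j=\mu(E_j)$ in Theorem \ref{T3}. In all cases,
\be\label{gj}
g_++g_-=0\ \text{ on }E,\qquad g_+-g_-=-2\pi i(N_1+\dots+N_j)\ \text{ on }J_j.
\ee
Cauchy's formula for $g''$ gives
\be\label{conc}
M''(x)=-\int\frac{d\mu(t)}{(x-t)^2}\quad(x\in J),\qquad
M(x+iy)=M(x)+\frac12\int\log\Big(1+\frac{y^2}{(x-t)^2}\Big)d\mu(t).
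\ee

Let $G$ be the Green function of $\C\setminus E$, and $d(z)=\dist(z,E)$. For an interval $I\subset E$, let $d_I=\dist(z,I)$. Comparison with the explicit Green function $G_I$ of $\overline\C\setminus I$ gives
\be\label{green}
G(z,y)\le G_I(z,y)\le C+\log^+\frac{d_I}{|z-y|}+\log^+\frac{d_I}{|I|}.
\ee
If $E^\flat\subset E$ is another set of the same type, then
\be\label{sweep}
M^\flat-M=\int_{E\setminus E^\flat}G^\flat(\cdot,y)\,d\mu(y).
\ee
Indeed, both sides vanish on $E^\flat$ and at infinity, and they have the same Laplacian off $E^\flat$. In particular, $\mu^\flat$ is obtained from $\mu$ by balayage.

Let $e_0<0$. Applying \eqref{sweep} to the pair $E\subset(-\infty,e_0]$, we find
\be\label{low}
M(x)\ge(x-e_0)^{1/2}\big(|e_0|-\tfrac23(x-e_0)\big),\qquad x>e_0.
\ee
Hence $q(e_0)<0$. Since $x_0=e_0/2+O(1)$ as $e_0\to\infty$, the point $e^*$ of Theorem \ref{T2} exists, and $e^*\ge0$. The lower bound for $r$ in the introduction follows from \eqref{sweep} for the pair $E\subset(-\infty,0]$, because $G(x,y)\ge c$ when $x,y$ lie in the middle half of a subinterval of $J$.

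Now let $J$ be admissible. By \eqref{conc}, $M$ is concave on each gap. Let $e_0+L_0$ be its largest real zero, and put $L_j=|J_j|$, $\ell_j=|E_j|$ for $j\ge1$. Then $M>0$ on $\{\Re z<e_0+L_0\}\setminus E$. Denote by $N_{(k)},\ell_{(k)}$ and $h_{(k)},L_{(k)}$ the data of the band and of the gap adjacent to $e_k$, with $N_{(2n)}=\ell_{(2n)}=\infty$. Set
\[
\lambda_k=\min(\ell_{(k)},L_{(k)}),\qquad r_k=\kappa_k\lambda_k^{1/2},\qquad \zeta_k(z)=\big(\epsilon_k(z-e_k)/\lambda_k\big)^{1/2}.
\]
The map $\zeta_k$ takes the slit disc $D(e_k,\lambda_k)\setminus E$ onto the right half of the unit disc. Let $v$ be positive and harmonic in the slit disc and zero on the slit. By the Poisson formula for the half-disc, there is $a>0$ such that, for $|\zeta_k|\le0.9$,
\be\label{harn}
v\asymp a\Re\zeta_k,\qquad v=a(\zeta_k+O(\zeta_k^3))\ \text{ for real }\zeta_k.
\ee
Moreover, the flux of $v$ through $E\cap D(e_k,\lambda_k/2)$ is $\asymp a$. For $v=M$ we have $a=r_k$.

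\begin{lemma}\label{Lg}
Let $J$ be admissible and $\lambda_k>0$.

{\rm(i)} We have
\[
c\max\{N_{(k)}(\lambda_k/\ell_{(k)})^2,\ h_{(k)}\lambda_k/L_{(k)}\}\le r_k\le C\min(N_{(k)},h_{(k)}),
\]
the first entry of the maximum being omitted for $k=2n$. Thus $r_k\asymp\min(N_{(k)},h_{(k)})$.

{\rm(ii)} Take $x_*=e_0+\frac34L_0$. If $z\in\Gamma$ and $d(z)=|z-e_k|$, then $M(z)\ge c\,r_k\log(1+|\zeta_k(z)|)$.
\end{lemma}

\begin{proof}
We drop the subscripts. Let $t$ be the distance from $e_k$ along the gap.

(i) The upper bounds follow from \eqref{harn} and the flux estimate. By \eqref{conc}, $M(e_k+i\lambda/2)\ge\frac N2\log(1+\lambda^2/4\ell^2)$. By concavity, $M\ge h\lambda/2L$ at $t=\lambda/2$. Both values of $M$ are $\asymp r_k$.

(ii) For $t\le\frac34\lambda$, use \eqref{harn}. If $\frac34\lambda<t\le\frac34L$, then $\lambda=\ell$. We have $-M''\ge N/(t+\ell)^2$, and $M$ vanishes at $t=0$ and $t=L$. Therefore
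\[
M\ge N\Big(\log(1+t/\ell)-\frac tL\log(1+L/\ell)\Big)\ge cN\log(1+t/\ell),
\]
which suffices by (i). On the vertical line, \eqref{conc} and $\mu([e_0-\lambda_0,e_0])\ge cr_0$ give
\[
M(x_*+iy)\ge M(x_*)+cr_0\log(1+y^2/4L_0^2).\qedhere
\]
\end{proof}

\subsection{Outside parametrix. The Szeg\H o kernel}\label{secout}
Let the cycle $A_j$ run from $E_{n+1}$ to $E_j$ on the first sheet and return on the second. The $du_j$ are then the normalized holomorphic differentials. With $\mathbf e_j$ the unit vectors,
\be\label{uj}
u_++u_-\in\Z^n\ \text{ on }E,\qquad u_+-u_-=-\tau(\mathbf e_1+\dots+\mathbf e_j)\ \text{ on }J_j.
\ee
Poisson summation gives $\theta(x)=\mathrm{const}\sum_\nu e^{-Q[\nu-x]}>0$ for real $x$.

We use the following facts from \cite[Chapters I, II]{Fay}. With $\mathsf E$ the prime form, the Szeg\H o kernel
\[
\frac{\theta(\xi+u(z)-u(w))}{\theta(\xi)\,\mathsf E(z,w)}
\]
has no singularities on the surface other than its pole on the diagonal. In our basis, the zero characteristic corresponds to the splitting of the $e_k$ by the parity of $k$. So for $\xi=0$ the kernel equals $\frac12\big(\frac{\beta(z)}{\beta(w)}+\frac{\beta(w)}{\beta(z)}\big)\frac{\sqrt{dz\,dw}}{z-w}$. Finally, Fay's determinant identity (Corollary 2.19 there), with the $w_j$ on the second sheet, reads
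\be\label{fay}
\det\big(S_\xi(z_i,w_j)\big)=\Theta_\xi\Big(\sum_i(u(z_i)+u(w_i))\Big)\det\big(S_0(z_i,w_j)\big).
\ee

Define $2\times2$ matrices by
\[
T_0(z,w)=\mathsf N^{-1}\Big(\frac{\beta(w)}{\beta(z)}\Big)^{\sigma_3}\mathsf N,\qquad
T_\xi(z,w)_{ab}=T_0(z,w)_{ab}\,\Theta_\xi\big((-1)^bu(z)-(-1)^au(w)\big).
\]
Up to constant factors, the entries are $z-w$ times the Szeg\H o kernel on the four pairs of sheets. Hence $T_\xi(\cdot,w)$ is analytic off $(-\infty,e_0]$, is $O(|z-e_k|^{-1/4})$ at $e_k$ and $O(|z|^{1/4})$ at infinity, and equals $I$ at $w$. By \eqref{uj}, its jumps are $\sigma_+-\sigma_-$ on $E$ and $e^{-2\pi i(\xi_1+\dots+\xi_j)\sigma_3}$ on $J_j$. Liouville's theorem gives
\[
\det T_\xi=1,\qquad T_\xi(z,w)=T_\xi(w,i)^{-1}T_\xi(z,i).
\]
Note also that $S_\xi(z,w)=T_\xi(z,w)_{12}/2\pi i(w-z)$.

Our parametrix is $\Psi(z)=T_N(z,i)e^{-g(z)\sigma_3}$. By \eqref{gj}, it is analytic off $E$ and has the same jump on $E$ as $X$. Let $\psi$ be its second column and $\widetilde\psi$ the first row of $\Psi^{-1}$. Then
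\be\label{Kint}
K(z,w)=\frac{\widetilde\psi(w)\psi(z)}{2\pi i(w-z)}.
\ee
Thus $K$ is analytic off $E$ in each variable.

\begin{lemma}\label{Ltau}
$\Res_{e_k}\frac12\tr(\Psi'\Psi^{-1})^2=\partial_k\log\cT$.
\end{lemma}

\begin{proof}
Let $Z=\partial_zT_N(z,w)|_{w=z}$. Then $\frac12\tr(\Psi'\Psi^{-1})^2=(g'+Z_{22})^2+Z_{12}Z_{21}$, and $Z_{22}=u'\cdot\nabla\log\theta(N)$. Since $\det T_N=1$, the product $Z_{12}Z_{21}$ is the coefficient of $(z-w)^2$ in $T_{N,11}T_{N,22}$. Therefore
\[
\tfrac12\tr(\Psi'\Psi^{-1})^2=g'^2+2g'u'\cdot\frac{\nabla\theta(N)}{\theta(N)}
+u'\cdot\Big(\frac{\nabla^2\theta(N)}{\theta(N)}-\frac{\nabla^2\theta(0)}{\theta(0)}\Big)u'+\Big(\frac{\beta'}\beta\Big)^2.
\]
The differentials of $\partial_kg$ and $\partial_ku$ have zero $A$-periods. Their only pole is at $e_k$, where $\partial_kg+g'$ and $\partial_ku+u'$ are bounded. Pairing them with $dg$ and $du$ in the bilinear relations yields the Rauch formulas
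\be\label{rauch}
\partial_k\alpha_2=-\Res_{e_k}g'^2=-\epsilon_k\kappa_k^2/4,\qquad
\partial_kN=2\Res_{e_k}g'u',\qquad
\partial_k\tau=4\pi i\Res_{e_k}u'u'^T.
\ee
It remains to use the heat equation for $\theta$ and $\Res_{e_k}(\beta'/\beta)^2=\frac18\sum_{i\ne k}\epsilon_i\epsilon_k/(e_k-e_i)$.
\end{proof}

We now estimate the kernel. Let $\cE_\xi$ consist of the functions $f$ which are analytic off $(-\infty,e_0]$, have continuous boundary values away from the $e_k$, are $O(|z-e_k|^{-1/4})$ at $e_k$ and $O(|z|^{-3/4})$ at infinity, and satisfy $f_+=e^{2\pi i(\xi_1+\dots+\xi_j)}f_-$ on $J_j$. Put
\[
\|f\|^2=\int_E(|f_+|^2+|f_-|^2)dx.
\]
The function $f(z)T_\xi(z,w)_{11}/(z-w)$ jumps only on $E$, where $T_{11\pm}=\mp T_{12\mp}$. Cauchy's theorem then gives $f(w)=\langle f,S_\xi(\cdot,\bar w)\rangle$. So $S_\xi(z,\bar w)$ is the reproducing kernel of $\cE_\xi$, and $K(z,\bar w)$ is positive definite. A function in $\cE_0$ is the Cauchy integral of its jump, so $S_0(z,\bar z)\le1/d(z)$ by the Cauchy--Schwarz inequality.

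As $y$ crosses $J_j$, the vector $\omega(y)$ moves from $\mathbf e_{j+1}$ to $\mathbf e_j$, where $\mathbf e_{n+1}=0$. Identify the two ends of each bounded gap. Then $(y_1,\dots,y_n)\mapsto\sum_j\omega(y_j)\bmod\Z^n$ is a map of tori of degree $\pm1$, and so it is onto. An analytic function with modulus $\exp(-\sum_jG(\cdot,y_j))$ has the multiplier $\exp(-2\pi i\sum_j\omega_i(y_j))$ around $E_i$. For suitable $y_j\in\overline{J_j}$, multiplication by this function therefore maps $\cE_\xi$ isometrically into $\cE_0$.

Choose such points for $\xi=N$ and for $\xi=-N$. Let $U$ be the sum of the $2n$ Green functions $G(\cdot,y)$ with these poles, and let $\overline U(z)$ be the mean of $U$ over the circle $|\zeta-z|=d(z)/2$. Using the subharmonicity of $\log|f|$, we obtain for $f\in\cE_{\pm N}$
\be\label{key}
S_{\pm N}(z,\bar z)\le e^{2U(z)}S_0(z,\bar z),\qquad
|f(z)|^2\le\frac{2e^{2\overline U(z)}}{d(z)}\|f\|^2,\qquad
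K(z,\bar z)\le\frac{2e^{2\overline U(z)-2M(z)}}{d(z)}.
\ee
By \eqref{green}, for any interval $I\subset E$ each pole contributes to $\overline U(z)$ at most
\be\label{Ubar}
C+\log\frac{d_I}{d(z)}+\log^+\frac{d_I}{|I|}.
\ee

\subsection{Local structure of the kernel}
Let $D$ be a disc of radius $\rho$ with real centre, and let $aD$ be the concentric disc of radius $a\rho$. Let $\gamma_D$ be analytic in $3D\setminus\R$, bounded, and with the jumps \eqref{gj}. We call $D$ a \emph{$\Lambda$-disc} if
\begin{itemize}
\item $3D$ contains one or two endpoints, and they lie in $\frac12D$;
\item $E\cap D$ contains an interval $I$ of length $\rho/\Lambda$;
\item $\overline U\le\Lambda$ and $|\Re\gamma_D|\le\Lambda$ on the closure of $2D$, off $\R$.
\end{itemize}
Let $\beta_D=\prod_{e_k\in D}((z-e_k)/\rho)^{\epsilon_k/4}$, with $\beta/\beta_D$ analytic in $3D$. For a piece $\Gamma_D\subset\Gamma\cap\frac12D$, set
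\[
K_D(z,w)=e^{(g-\gamma_D)(z)}S[\beta_D](z,w)e^{(g-\gamma_D)(w)},\qquad
\eta_D=\frac1\rho\int_{\Gamma_D}(|\beta_D|^2+|\beta_D|^{-2})|e^{2(g-\gamma_D)}||dm|.
\]

\begin{lemma}\label{Lloc}
Let $D,D'$ be $\Lambda$-discs such that $D=D'$ or $3D\cap3D'=\emptyset$. Then the kernel $K-\delta_{DD'}K_D$ on $\Gamma_D\times\Gamma_{D'}$ has trace norm at most $C_\Lambda(\eta_D\eta_{D'})^{1/2}$, where $C_\Lambda$ depends only on $\Lambda$.
\end{lemma}

\begin{proof}
We claim that for $z\in\partial D$ and $w\in\partial(2D')$,
\be\label{Tb}
|T_N(z,w)_{ab}|\le C_\Lambda|z-w|\,|\Im z\,\Im w|^{-1/2}.
\ee
For the entry $12$, this follows from \eqref{key}. For the entry $11$, let $\phi$ map $\overline\C\setminus I$ conformally onto the unit disc, with $\phi(w)=0$. The function $\phi(z)T_N(z,w)_{11}/(z-w)$ belongs to $\cE_{-N}$, and its norm is at most $2\pi\|S_N(\cdot,w)\|=2\pi S_N(w,\bar w)^{1/2}$. Also $|\phi|\ge1/C_\Lambda$ on $\partial D$, by \eqref{green}. So \eqref{key} applies again. The second row reduces to the first on replacing $N$ by $-N$.

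Put $V_D=\beta_D^{-\sigma_3}\mathsf Ne^{\gamma_D\sigma_3}$. The matrix $V_{D'}(w)T_N(z,w)V_D(z)^{-1}$ has no jumps and at most square root singularities, so it is analytic. If $D=D'$, it equals $I$ at $z=w$. Hence
\[
Z(z,w)=\frac{V_{D'}(w)T_N(z,w)V_D(z)^{-1}-\delta_{DD'}I}{z-w}
\]
is analytic in $3D\times3D'$. Cauchy's formula on $\partial D\times\partial(2D')$ and \eqref{Tb} give $\|Z\|\le C_\Lambda(\rho\rho')^{-1/2}$ on $\frac34D\times\frac34D'$. Finally,
\be\label{rem}
K-\delta_{DD'}K_D=\frac i{2\pi}e^{g(z)+g(w)}\big(V_{D'}(w)^{-1}Z(z,w)V_D(z)\big)_{12}.
\ee
The Taylor series of $Z$ writes this as a geometrically convergent sum of rank one kernels, and the bound follows.
\end{proof}

\subsection{Regularized determinants}\label{secdet}
Suppose that $H\ge0$ and $T_1,T_2$ are trace class. Since $\|(I+H)^{-1}\|\le1$, the usual continuity estimate \cite[Theorem 3.4]{Si} gives
\be\label{pert}
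|\det(I+H+T_1)-\det(I+H+T_2)|\le\det(I+H)\,\|T_1-T_2\|_1\,e^{1+\|T_1\|_1+\|T_2\|_1}.
\ee
This controls changes of the kernel. It also controls changes of the measure, as follows. Let $k$ be symmetric, with $k(z,\bar w)$ positive definite. Then $\det(k,m)=\det(I+A_m)$, where $A_mf=\int k(\cdot,z)f(z)dm(z)$ acts in the reproducing kernel space of $k$. We have $A_m\ge0$ if $m$ is a positive measure on $\R$, and in general
\be\label{meas}
\|A_m\|_1\le\int k(z,\bar z)|dm(z)|.
\ee
We apply these bounds to $\Det$ by using them for $\delta>0$ and letting $\delta\to0$.

The substitution $x=e^{-2s}$ turns the operator $H_0$ with kernel $2S[z^{1/4}]$ into convolution with $1/(2\pi\cosh(s/2))$. Its symbol is $1/\cosh\pi t$, so $0\le H_0\le1$. We have
\[
\frac1{2\pi}\int_\R\log\Big(1+\frac1{\cosh\pi t}\Big)dt=\frac18.
\]
By the Kac--Akhiezer theorem \cite[Chapter 10]{BS}, $\det(I+H_0)$ on an $s$-interval of length $l$ is therefore asymptotic to a positive constant times $e^{l/8}$. On $\delta<x<1$ this is a constant times $\delta^{-1/16}$.

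Now let $H_0$ be a direct sum of such operators, one near each endpoint, and let $T$ be trace class. If $1_\delta$ denotes the cutoff, $(I+1_\delta H_01_\delta)^{-1}$ converges strongly as $\delta\to0$. Hence
\be\label{reg}
\frac{\det(I+1_\delta(H_0+T)1_\delta)}{\det(I+1_\delta H_01_\delta)}\to\det\big(I+(I+H_0)^{-1}T\big),
\ee
uniformly for $T$ in compact subsets of the trace class.

The operator $H$ with kernel $K$ and measure $m$ on $\Gamma$ has this form. Indeed, near $e_k$,
\be\label{Psiloc}
\Psi(z)=\widehat\Psi(z)\,(\epsilon_k(z-e_k))^{-\epsilon_k\sigma_3/4}\,\mathsf N,\qquad \widehat\Psi\text{ analytic}.
\ee
If $\Gamma$ is parametrized by $|z-e_k|^{1/2}$ near $e_k$, the kernel of $H-H_0$ is thus piecewise smooth up to the endpoints. It also decreases rapidly at infinity, so it is trace class. The same applies to the model kernels used below. In particular, $d_*>0$ and $\cD(J)$ exist, and $\cD(J)\ne0$ if $I+H$ is invertible. By Cauchy's theorem, $\cD(J)$ does not depend on $x_*$.

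\subsection{The RH problem for $R$}
\begin{prop}\label{Pex}
For each $n$, the ratio $P(J)/(\cT(J)\cD(J))$ is independent of the endpoints.
\end{prop}

\begin{proof}
\emph{Step 1: reconstruction of $X$.} Let $a\in\{0,1\}$, and let $f\in L^2(\Gamma)^2$ solve $(I+H)f=a\psi$. Set
\[
R(z)=aI-\frac1{2\pi i}\int_\Gamma\frac{f(w)\widetilde\psi(w)}{w-z}dm(w).
\]
By \eqref{Kint}, $R\psi=f$. It follows that $R\Psi$ has the jumps \eqref{X}, and that $R=aI+O(1/z)$ at infinity.

Near $e_k$, \eqref{Psiloc} bounds $\widetilde\psi(w)\Psi(z)$ by a constant times $|\frac{z-e_k}{w-e_k}|^{1/4}+|\frac{w-e_k}{z-e_k}|^{1/4}$. The Cauchy--Schwarz inequality then gives $R\Psi=O(|\Im z|^{-1/2})$. So the integrals of $\|R\Psi X^{-1}\|$ over small circles around $e_k$ tend to zero, and this isolated singularity is removable. The same holds at $x_*$.

At infinity, $\Psi X^{-1}=O(|z|^{1/2})$. If $a=0$, we conclude that $R=0$ and $f=0$. Since $I+H$ is Fredholm of index zero, it is invertible. If $a=1$, then $R\Psi X^{-1}$ is a constant matrix of determinant $1$.

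\emph{Step 2: the truncated determinant.} For small $\delta$, the operator $I+H_\delta$ corresponding to $m_\delta$ is invertible by \eqref{reg}. Define $f_\delta,R_\delta$ as above with $a=1$, and put $X_\delta=R_\delta\Psi$. Let $e=e_k$ and $A=\Res_e\Psi'\Psi^{-1}$. The matrix $\partial_k\Psi\,\Psi^{-1}+A/(z-e)$ is entire and $O(|z|^{1/2})$, hence constant. Therefore
\[
\partial_kK(z,w)=-\frac{\widetilde\psi(w)A\psi(z)}{2\pi i(z-e)(w-e)}.
\]
Partial fractions in \eqref{Kint} give
\[
(I+H_\delta)\frac{f_\delta}{\cdot-e}=R_\delta(e)\frac{\psi}{\cdot-e}.
\]
The variation of the kernel thus contributes to $\partial_k\log\det(K,m_\delta)$ the amount
\[
\tr\big(AR_\delta(e)^{-1}R'_\delta(e)\big)=\Res_e\tfrac12\tr\big[(X'_\delta X_\delta^{-1})^2-(\Psi'\Psi^{-1})^2\big].
\]
The cutoff point $e'=e+\epsilon_k\delta$ also moves. As for any integrable operator, the kernel of $H_\delta(I+H_\delta)^{-1}$ is \eqref{Kint} with $X_\delta$ in place of $\Psi$. So $e'$ contributes $\frac{\epsilon_k}{\pi i}(X_\delta^{-1}X'_\delta)_{12}(e')$. By the computation which led to \eqref{di}, this equals $\Res_{e'}\frac12\tr(X'_\delta X_\delta^{-1})^2$. Using Lemma \ref{Ltau}, we obtain
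\be\label{trunc}
\partial_k\log\big(\cT\det(K,m_\delta)\big)=\frac1{2\pi i}\oint\tfrac12\tr(X'_\delta X_\delta^{-1})^2dz,
\ee
where the integral is over a fixed small circle around $e_k$.

\emph{Step 3: the limit.} The operators $(I+H_\delta)^{-1}$ converge strongly to $(I+H)^{-1}$, because this holds for $H_0$ and $H-H_0$ is compact. So $f_\delta\to f$ in $L^2$, and then locally uniformly off $E$ by the integral equation. By Step 1 and \eqref{di}, the right side of \eqref{trunc} tends to $\partial_k\log P$.

This convergence is locally uniform in the endpoints. To see it, identify nearby contours by piecewise affine maps which are translations near the endpoints. Then $H_0$ is fixed, while $\psi$ varies continuously in $L^2$ and $H-H_0$ in the Hilbert--Schmidt norm. We now integrate \eqref{trunc} and let $\delta\to0$. The ratio is locally constant, and the set of configurations is connected.
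\end{proof}

For admissible $J$ with $\kappa_0>0$, the proposition says that
\be\label{Cn}
P=C_n\,\cP\,\Delta,\qquad \Delta=\cD\prod_k\big(\kappa_k^{1/8}/d_*\big),
\ee
where $C_n$ depends only on $n$. Theorem \ref{T3} is the statement that $C_n=1$.

\section{Asymptotics of the regularized determinant}\label{secD}

\subsection{Large gaps and bands}\label{seclarge}
\begin{prop}\label{Plarge}
If $J$ is admissible and $r\ge C(n+1)$, then $|\log\Delta|\le C(n+1)/r$.
\end{prop}

\begin{proof}
Take $x_*$ as in Lemma \ref{Lg}. Let $\phi_k$ be the sum, over the $2n$ poles $y$ of $U$, of the harmonic measure of $E\cap D(e_k,\lambda_k/2)$ at $y$. These sets are disjoint, so
\be\label{phi}
\sum_k\phi_k\le2n.
\ee
At most two poles lie in the gap adjacent to $e_k$, and we use \eqref{Ubar} for them. For the others we use \eqref{harn}, since the flux of a Green function is $2\pi$ times the harmonic measure. This gives
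\be\label{Uedge}
\overline U(z)\le C+C\phi_k|\zeta_k(z)|,\qquad |z-e_k|\le\lambda_k/2.
\ee

Let $D_k$ be the disc with centre $e_k$ and radius $\rho_k=\lambda_k/(10(1+\phi_k)^2)$. Let $\gamma_{D_k}=g_\pm(e_k)\in i\R$ for $\pm\Im z>0$, and $\Gamma_k=\Gamma\cap\frac12D_k$. The $D_k$ are $\Lambda$-discs with an absolute $\Lambda$, and the $3D_k$ are disjoint. Put $t_k=\kappa_k\rho_k^{1/2}$. On $\Gamma_k$ we have $g-\gamma_{D_k}=-M$, so $\eta_{D_k}\le C/t_k$ by \eqref{harn}. By Lemma \ref{Lg}(i) and \eqref{phi},
\[
\varepsilon:=\sum_k\frac1{t_k}\le C\sum_k\frac{1+\phi_k}{r_k}\le C\,\frac{n+1}r,
\]
which we may assume to be small. We simplify $\cD$ in three steps.

First, let $z\in\Gamma$ and $d(z)=|z-e_k|$. By \eqref{Ubar} and \eqref{Uedge}, $\overline U(z)\le C+Cn\log(1+|\zeta_k|)$. Since $r_k/(n+1)$ is large, \eqref{key} and Lemma \ref{Lg}(ii) give
\be\label{tail}
K(z,\bar z)\le\frac C{|z-e_k|}(1+|\zeta_k|)^{-cr_k}.
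\ee
The integral of this bound over $|z-e_k|\ge\rho_k/2$ is at most $C/t_k$. By \eqref{pert} and \eqref{meas}, restricting $m$ to $\bigcup_k\Gamma_k$ changes $\cD$ by a factor $1+O(\varepsilon)$.

Second, split the remaining operator into its block diagonal part $H_d\ge0$ and its off-diagonal part $H_o$. By Lemma \ref{Lloc}, $\|H_o\|_2\le C\varepsilon$. The trace of $(I+H_d)^{-1}H_o$ is zero. So omitting $H_o$ changes the determinant by a factor $1+O(\varepsilon^2)$.

Third, replace $K$ by $K_{D_k}$ in the $k$-th block. By Lemma \ref{Lloc}, this costs a factor $1+O(1/t_k)$. In the variable $x=|z-e_k|$, we now have the kernel $S[z^{1/4}]$, whose diagonal is $1/8\pi x$, and the measure $2e^{-2M}dx$ on $(0,\rho_k/2)$. By \eqref{harn},
\[
\int_0^\infty\big|e^{-2M}1_{x<\rho_k/2}-e^{-2\kappa_k\sqrt x}\big|\frac{dx}x\le\frac C{t_k}.
\]
At the same cost we may thus use the measure $2e^{-2\kappa_k\sqrt x}dx$ on $(0,\infty)$. By scaling, the regularized determinant is then exactly $d_*\kappa_k^{-1/8}$. Hence $\Delta=1+O(\varepsilon)$.
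\end{proof}

For $n=0$ and $e_0=-t<0$, we have $\alpha_2=t^3/12$, $\kappa_0=t$ and $h_0=\frac{\sqrt2}3t^{3/2}$. So \eqref{one} and Proposition \ref{Plarge} give $C_0=1$. By Proposition \ref{Pex},
\be\label{n0}
\cD((-t,\infty))=d_*e^{-\ca}e^{t^3/12}F(-t),\qquad t\in\R.
\ee

\subsection{Narrow bands}\label{secnarrow}
From now on $n$ is fixed, and constants may depend on it. For a bounded band $E_j$, put
\[
s(z)=\omega(z)-\mathbf e_j,\qquad v(z)=-s(z)\cdot Q(\nu-N).
\]
The random function $v$ is harmonic off $E$ and vanishes on $E_j$. Its flux out of $E_j$ is $2\pi(\nu_j-N_j)$, because that of $\omega_i$ is $-2\pi B_{ij}$.

For real $s$ we have $e^{-Q[s]}\theta(0)\le\theta(s)\le\theta(0)$, by Jensen's inequality and the Fourier series of $\theta$. Expanding $Q[\nu-N-s]$ in the sum for $\theta(N+s)$, we obtain
\be\label{gauss}
e^{-Q[s]}\,\E e^{2s\cdot Q(\nu-N)}\le\Theta_N(s)\le\E e^{2s\cdot Q(\nu-N)}.
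\ee
By \eqref{key}, $\Theta_N(\pm s(z))=S_{\pm N}(z,\bar z)/S_0(z,\bar z)\le e^{2U(z)}$. Let $\av$ denote the mean with respect to a probability measure in $z$. H\"older's inequality gives
\be\label{mom}
\E e^{2\av|v|}\le2\exp\av\big(2U+Q[s]\big).
\ee
Note also that $Q[s(z)]$ is the maximum of $(a\cdot s(z))^2$ over those $a\in\R^n$ for which $a\cdot\omega$ has Dirichlet integral $2\pi$.

Consider a sequence of admissible sets with $\ell_j/\min(L_{j-1},L_j)\to0$. Let $w$ be the increasing affine coordinate in which $E_j=[-1,1]$, and set $\varphi=w+\sqrt{w^2-1}$, $\mathsf t=\log|\varphi|$.

\begin{lemma}\label{Lnarrow}
Along such a sequence, uniformly for $w$ in any bounded set $A$, we have $M=N_j\mathsf t\,(1+o(1))$ and $Q[s]\to0$. Moreover, for each $a>0$,
\[
\limsup\E e^{a|\nu_j-N_j|}\le e^{Ca},\qquad \E\exp\big(a\sup_A|v-(\nu_j-N_j)\mathsf t|\big)\to1.
\]
\end{lemma}

\begin{proof}
Choose $T\to\infty$ such that the collar $0<\mathsf t\le2T$ lies within distance $\frac12\min(L_{j-1},L_j)$ of $E_j$. A function which is harmonic in the collar and vanishes on $E_j$ has an expansion
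\[
f=f_0\mathsf t+\sum_{l\ne0}f_l\sinh(|l|\mathsf t)e^{il\arg\varphi},
\]
where $2\pi f_0$ is its flux. Let $\av$ be the mean over $\arg\varphi$ at $\mathsf t=T$. Then
\be\label{fourier}
|f_0|\le T^{-1}\av|f|,\qquad |f-f_0\mathsf t|\le C_A\,\mathsf t\,e^{-T}\av|f|\quad\text{on }A.
\ee
For $f=M>0$ we have $\av|f|=N_jT$, which proves the first claim.

The Dirichlet integral of $f$ over the collar is at least $c(Tf_0^2+\sum_{l\ne0}|f_l|^2e^{4|l|T})$. Hence $Q[s]\le C(1+\mathsf t^2)/T$ for $\mathsf t\le T$. Also $\av G(\cdot,y)\le\av G_{E_j}(\cdot,y)\le T$. So \eqref{mom} gives $\E e^{2\av|v|}\le e^{CT}$. The remaining claims follow from \eqref{fourier} and Jensen's inequality.
\end{proof}

The model kernels for a narrow band are
\[
K_l(z,w)=S\big[\big(\tfrac{z-1}{z+1}\big)^{1/4}\big](z,w)\,(\varphi(z)\varphi(w))^{-l},\qquad l\in\Z,
\]
with the measure $2dx$ on $\R\setminus[-1,1]$. For a short gap we will need the positive continuous function
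\[
\mathfrak d(h)=\Det\Big(S\big[\big(\tfrac{1+z}{1-z}\big)^{1/4}\big],\ 2e^{-2h\sqrt{1-x^2}}dx\text{ on }(-1,1)\Big),\qquad h\ge0.
\]

\begin{lemma}\label{LW}
For $l\ge0$, $\Det(K_l,2dx)=\mathfrak d(0)W(l)$.
\end{lemma}

\begin{proof}
For $l=0$, substitute $x\mapsto1/x$. Next, $K_0$ is the reproducing kernel of the space of Cauchy integrals of functions in $L^2(-1,1)$, with the norm $\|\cdot\|$ taken on $[-1,1]$. This space has the orthonormal basis $f_i=(\varphi'/2\pi)^{1/2}\varphi^{-i-1}$, $i\ge0$. The kernel $K_l$ reproduces the closed span of the $f_i$ with $i\ge l$.

As $\delta\to0$, the operators $A_{m_\delta}$ increase to an operator $A$ with
\[
\langle(I+A)f,f\rangle=\int_\R(|f_+|^2+|f_-|^2)dx=\int_{-1}^1|f_+-f_-|^2dx.
\]
By Jacobi's identity for minors, $\Det(K_l,2dx)/\Det(K_0,2dx)=\det(\langle(I+A)^{-1}f_i,f_j\rangle)_{i,j<l}$. This is the ratio of two Gram determinants of the functionals $f\mapsto\int x^j(f_+-f_-)dx$, $j<l$.

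The numerator is taken with respect to the form $I+A$. It is the Hilbert determinant
\[
\det\Big(\int_{-1}^1x^{i+j}dx\Big)_{i,j<l}=2^{l^2}\frac{\mathsf G(l+1)^4}{\mathsf G(2l+1)}.
\]
The denominator is taken with respect to $\|\cdot\|$. Since $f_i\sim\pi^{-1/2}(2z)^{-i-1}$ at infinity, the $j$-th functional vanishes on $f_i$ for $i>j$ and has modulus $\sqrt\pi\,2^{-j}$ on $f_j$. So the denominator is $\pi^l2^{-l(l-1)}$.
\end{proof}

\subsection{Small gaps and bands}\label{secsmall}
Take a sequence of admissible sets with $e_1<0$ and $\varrho\to\infty$, along which all $N_j,h_j$ have limits in $[0,\infty]$. Call a band or a gap \emph{small} if its limit is finite, and \emph{large} otherwise. The band $E_{n+1}$ is large. Since $\varrho\to\infty$, the neighbours of a small interval are large. Call $e_k$ \emph{regular} if both adjacent intervals are large; then $r_k\to\infty$. By Lemma \ref{Lg}(i), $L_{(k)}/\ell_{(k)}\to0$ at the ends of a small gap, and $\ell_{(k)}/L_{(k)}\to0$ at the ends of a small band. Constants may now depend on the sequence.

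If $J_j$ is small and $j\ge1$, rescale it to $-1<w<1$. The factors of $q\,p^{-1/2}$ which do not belong to $J_j$ are constant there, up to $1+o(1)$. So $x_j$ tends to the midpoint, and $M=h_j\sqrt{1-w^2}(1+o(1))$ uniformly.

If $J_0$ is small, write $g'=(z-x_0)(z-e_0)^{-1/2}\pi_0(z)$. Put $\varsigma=\pi_0(e_0)^{-2/3}$, which agrees with Theorem \ref{T2} when $x_0=e_0$, and $w=(z-e_0)/\varsigma$. We have $\pi_0(z)/\pi_0(e_0)=1+O(|z-e_0|/\ell_1)$ for $|z-e_0|\le\ell_1/2$. Hence $cN_1\le M(e_0+i\ell_1/2)\le C(\ell_1/\varsigma)^{3/2}$, and $\varsigma/\ell_1\to0$. With $t$ defined by $h_0=\frac{\sqrt2}3t^{3/2}$, it follows that locally uniformly in $w$,
\[
g=\tfrac23w^{3/2}(1+o(1))-tw^{1/2}(1+o(1)).
\]

At the ends of a small bounded gap, of a small band, and of a small $J_0$, we thus have respectively
\be\label{kappas}
\kappa_k(L_j/2)^{1/2}\sim\sqrt2\,h_j,\qquad \kappa_k(\ell_j/2)^{1/2}\sim\sqrt2\,N_j,\qquad \kappa_0\varsigma^{1/2}=t(1+o(1)).
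\ee

\begin{prop}\label{Psmall}
Along the sequence,
\be\label{Dsmall}
\begin{aligned}
\cD(J)\sim{}&\varsigma^{1/16}\cD((-t,\infty))\prod_{e_k\text{ regular}}d_*\kappa_k^{-1/8}\\
&\times\prod_{J_j\text{ small},\,j\ge1}(L_j/2)^{1/8}\mathfrak d(h_j)\ \ \E\prod_{E_j\text{ small}}(\ell_j/2)^{1/8}\mathfrak d(0)W(\nu_j),
\end{aligned}
\ee
where the factor $\varsigma^{1/16}\cD((-t,\infty))$ is present only if $J_0$ is small. Moreover, $\E\prod_{E_j\text{ small}}W(\nu_j)$ stays away from zero.
\end{prop}

\begin{proof}
By Lemma \ref{Lnarrow}, we may pass to a subsequence along which the $\nu_j$ of the small bands converge jointly in law to bounded variables $\nu_j^*$.

\emph{The contour.} Remove the small bands from $E$, and mark the resulting objects by $\flat$. By \eqref{sweep}, $M^\flat\ge M$. If $J_0$ is small, take $x_*=e_0+\varsigma$. Otherwise take $x_*=e_0^\flat+\frac34L_0^\flat$. In the latter case, eventually
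\be\label{room}
x_*-e_0\ge L_0^\flat/13\ge L_0/13.
\ee
This is clear if $E_1$ is large. If $E_1$ is small, it holds because $e_0\le\ell_1=o(L_0)$ and, by \eqref{low}, $|e_0^\flat|\le\frac23L_0^\flat$. In either case $J^\flat$ is admissible.

Fix $\Lambda\ge4$, and choose discs and pieces of $\Gamma$ as follows.
\begin{itemize}
\item[(a)] At a regular endpoint, take $D_k$ and $\Gamma_k$ from Proposition \ref{Plarge}.
\item[(b)] At a small bounded gap, take the concentric disc with $L_j\ll\rho\ll\min(\ell_j,\ell_{j+1})$, and $\Gamma_D=J_j$.
\item[(c)] If $J_0$ is small, take $D(e_0,\rho)$ with $\varsigma\ll\rho\ll\ell_1$, and $\Gamma_D=\Gamma\cap\{|w|<\Lambda\}$.
\item[(d)] At a small band, take $D=\{|w|<2\Lambda\}$ and $\Gamma_D=\{w\in\R:1<|w|<\Lambda\}$.
\end{itemize}
In cases (a)--(c), $\gamma_D=g_\pm(e_k)$ for an endpoint $e_k\in D$. In case (d), $\gamma_D=g$. By \eqref{Ubar} and Lemma \ref{Lnarrow}, Lemma \ref{Lloc} applies to these discs with constants independent of the term of the sequence. In cases (a), (b), (c), $\eta_D$ is $O(1/r_k)$, $O(L_j/\rho)$, $O((\varsigma/\rho)^{1/2})$ respectively, and so tends to zero. In case (d) it is bounded. Let $\Gamma^\Lambda$ be the union of the $\Gamma_D$.

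\emph{The tail.} We claim that
\be\label{tail2}
\limsup\int_{\Gamma\setminus\Gamma^\Lambda}K(z,\bar z)|dm|\le C/\Lambda.
\ee
Consider first the vertical line in case (c). There $\overline U\le C\log(2+|w|)$, by \eqref{Ubar}. For fixed large $a$, the mass $\mu([e_0-a\varsigma,e_0])$ is eventually as large as we please. Hence \eqref{conc} and \eqref{key} give $\varsigma K(z,\bar z)\le C|w|^{-2}$ on this line.

For any other $z\in\Gamma\setminus\Gamma^\Lambda$, the nearest point of $E^\flat$ is a regular endpoint $e_k$. Put $d^\flat=|z-e_k|$, so that $d^\flat\ge c\lambda_k$. We show that
\be\label{tail3}
K(z,\bar z)\le C\sum_{E_j\text{ small}}\frac{\ell_j}{\dist(z,E_j)^2}+\frac C{d^\flat}(1+|\zeta^\flat_k(z)|)^{-cr_k^\flat}.
\ee
Suppose that $|y-z|\le d^\flat/10$ and $d(y)\ge cd^\flat$. By \eqref{green}, \eqref{sweep} and \eqref{Ubar}, both $\overline U(y)$ and $M^\flat(y)-M(y)$ are at most $C+C\log(1+|\zeta_k^\flat(z)|)$. Note that $r_k^\flat\ge r_k\to\infty$. So if also $M^\flat(y)\ge cM^\flat(z)$, then \eqref{key} and Lemma \ref{Lg}(ii) for $J^\flat$ bound $K(y,\bar y)$ by the last term of \eqref{tail3}.

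On the vertical line we can take $y=z$, by \eqref{room}. Let $z$ be real. The small bands which meet $D(z,d^\flat/5)$ have lengths $o(d^\flat)$. So there is a circle around $z$, with radius between $d^\flat/20$ and $d^\flat/10$, on which $d(y)\ge cd^\flat$. Harnack's inequality in $D(z,d^\flat/3)$ gives $M^\flat(y)\ge cM^\flat(z)$ on this circle. Apply Cauchy's formula inside the circle to $f=K(\cdot,z)$, for which $\|f\|^2=K(z,z)$. We obtain
\[
K(z,z)\le\max_y\big(K(y,\bar y)K(z,z)\big)^{1/2}+\sum_{E_j\text{ small}}\frac{(\ell_jK(z,z))^{1/2}}{\dist(z,E_j)}.
\]
This proves \eqref{tail3}. Its first term integrates to $O(1/\Lambda)$. Its second term integrates to $O(1/(\kappa_k^\flat\lambda_k^{1/2}))=O(1/r_k)$. Thus \eqref{tail2} holds.

\emph{The determinant on $\Gamma^\Lambda$.} Passing to the variables $w$ produces the powers of $\varsigma,L_j,\ell_j$ in \eqref{Dsmall}. Let $\mathcal Z$ be the product of these powers and of $\kappa_k^{-1/8}$ over the regular endpoints. By Lemma \ref{Lloc} and \eqref{pert}, with an error $o(\mathcal Z)$ we may decouple the pieces (a)--(c) from all other pieces and replace their kernels by $K_D$. Use \eqref{meas} and the asymptotics of $g$ found above. Then a piece (a) gives $d_*\kappa_k^{-1/8}$, a piece (b) gives $\mathfrak d(h_j)$, and the piece (c) gives $\cD((-t,\infty))$ with its contour truncated at $|w|=\Lambda$.

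The pieces (d) remain coupled. Their kernel is $\bigoplus K_0$ plus a remainder \eqref{rem}. By Montel's theorem for $Z$, the remainders lie in a compact subset of the trace class. By \eqref{reg}, we may therefore compute the limit with a fixed cutoff $\delta$. By Hadamard's inequality, we may do this term by term in the Fredholm series.

For points $x_1,\dots,x_l$ in these pieces, \eqref{fay} gives
\[
\det\big(K(x_i,x_{i'})\big)=\det\big(S_0(x_i,x_{i'})\big)\,e^{-2\sum M(x_i)}\,\Theta_N\Big(\sum s(x_i)\Big),
\]
where $s(x_i)$ refers to the band $E_{j(i)}$ next to $x_i$. By \eqref{gauss} and Lemma \ref{Lnarrow}, the product of the last two factors tends to $\E\prod_i|\varphi(x_i)|^{-2\nu^*_{j(i)}}$.

The rescaled $S_0$ tends to $K_0$ near each small band, by its explicit form. Between different bands it tends to zero. Indeed, for $x$ near $E_j$, the convergence of $S_0(x,x)=\|S_0(\cdot,x)\|^2$ and Fatou's lemma show that the norm of $S_0(\cdot,x)$ concentrates on $E_j$. So these functions are asymptotically orthogonal for different $j$.

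It follows that the contribution of the pieces (d) tends to
\[
\E\prod_j\Det\big(K_{\nu_j^*},\ 2dx\text{ on }1<|x|<\Lambda\big).
\]
The case $l=1$ and \eqref{tail2} show that $\E K_{\nu_j^*}(x,x)$ is integrable at infinity. Since $K_l(x,x)\asymp|x|^{-2l-2}$, this forces $\nu_j^*\ge0$ almost surely. The last claim of the proposition follows.

\emph{Conclusion.} Apply \eqref{pert} and \eqref{meas}, with the real part of $\Gamma^4$ as the positive reference measure. Its regularized determinant is $O(\mathcal Z)$, by the preceding analysis. So \eqref{tail2} shows that restoring the tail changes the determinant by $O(\mathcal Z/\Lambda)$. Now let $\Lambda\to\infty$ and use Lemma \ref{LW}.
\end{proof}

\section{Proofs of the theorems}\label{secproof}

\subsection{The constant term. Proof of Theorems \ref{T1} and \ref{T3}}
Take $J$ from Lemma \ref{sep}. Since $x_j\in J_j$, we have $x_0=-t/2+O(s^{-1/2})$. The product formula for $g'$ then gives, as $s\to\infty$,
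\[
\kappa_0\to t,\qquad h_0\to\tfrac{\sqrt2}3t^{3/2},\qquad h_j\to a_j,\qquad N_j\to\infty,\qquad \kappa_k^2\sim jsL_j\ \text{ at the ends of }J_j.
\]
The last relation is uniform if the bounded gaps are made shorter. When they shrink to points, $\alpha_2$ becomes $t^3/12$. Integrating \eqref{rauch} from that position, we find $\alpha_2\to t^3/12+\sum_ja_j^2/2$.

Next, estimate the Dirichlet integral of $l\cdot\omega$ along semicircles around the gaps. This gives $l\cdot Bl\ge c\log s\sum_j(l_j-l_{j+1})^2$, with $l_{n+1}=0$. Hence $\theta(N)/\theta(0)\to1$. The product of differences in $\cT$ is asymptotic to $\prod_{j\ge1}L_j^{-1/8}$. Altogether,
\[
\cP(J)\to e^{\ca}t^{-1/8}e^{-t^3/12}\prod_je^{\cs}a_j^{-1/4}e^{-a_j^2/2}.
\]
Lemma \ref{sep} and \eqref{Cn} now give
\be\label{seplim}
C_n\lim_{s\to\infty}\Delta=\sigma_0\big(\tfrac{\sqrt2}3t^{3/2}\big)\prod_j\sigma(a_j).
\ee
Let $t,a_1,\dots,a_n\to\infty$. By \eqref{one} and Proposition \ref{Plarge}, $C_n=1$. This proves Theorem \ref{T3}, and Proposition \ref{Plarge} becomes Theorem \ref{T1}. \qed

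\subsection{Proof of Theorem \ref{T2}(a)}
Compare \eqref{seplim} for $n=1$ with \eqref{n0}, \eqref{kappas} and \eqref{Dsmall}. We obtain
\[
d_*^{-2}(\sqrt2\,h)^{1/4}\mathfrak d(h)=\sigma(h),\qquad\text{and, as }h\to0,\qquad d_*^{-2}\,2^{1/8}\mathfrak d(0)=e^{-\cs}.
\]
It suffices to prove \eqref{trans} along sequences as in Section \ref{secsmall} with constant $\mathcal N$. Substitute \eqref{Dsmall} into \eqref{exact}, and use \eqref{n0}, \eqref{kappas} and the last two identities. The result is \eqref{trans} with only the factors of the small gaps and small bands.

The factors of the large gaps tend to $1$, by \eqref{one}. Every small band belongs to $\mathcal N$. Finally, let $j\in\mathcal N$ and $N_j\to\infty$. Then $N_j/\min(h_{j-1},h_j)\to0$, so Lemma \ref{Lnarrow} applies by Lemma \ref{Lg}(i). The factor $e^{-\cs}N_j^{1/4}W(\nu_j)$ thus tends to $1$ in probability. It is at most $C(1+|\nu_j-N_j|)$, so it tends to $1$ in every $L^p$, $p<\infty$. Including these factors does not change the asymptotics. \qed

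\subsection{The soft edge. Proof of Theorem \ref{T2}(b)}
Take a sequence of sets $J^*$ as in Section \ref{secsmall}. The gap $J_0^*$ is small, since $h_0=0$. Let $J^y$ be the set with $e_0=e^*+y\varsigma$, and put $\Pi(y)=P(J^y)/P(J^*)$. We first show that
\be\label{Pi}
\Pi(y)\to F(y)/F(0),\qquad y\le0.
\ee
By \eqref{sweep}, $M^y-M^*=\int_{e_0}^{e^*}G^y(\cdot,x)d\mu^*(x)$, and the measure here has bounded mass. The function $G^y$ lies between the Green functions for $(-\infty,e_0]$ and for $[e_1,e_0]$. This has two consequences, uniformly for bounded $y\le0$.

First, in the variable $(z-e^*)/\varsigma$, $M^y$ tends to the function $M$ of the set $(y,\infty)$. So $J^y_0$ is small, with $t\to|y|$ and asymptotically the same $\varsigma$. By \eqref{rauch}, $\alpha_2^y-\alpha_2^*\to|y|^3/12$.

Second, $M^y-M^*\to0$ uniformly outside $D(e^*,\ell_1/4)$. So the $h_j$, $j\ge1$, change by $o(1)$, and at regular endpoints $\kappa_k$ changes by a factor $1+o(1)$. The $N_j$ change by $O(1)$. The product of differences in $\cT$ changes by a factor $1+o(1)$.

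It remains to compare the $\theta$-functions and the laws of $\nu$. Write $\omega(x)=\mathbf e_1-\mathbf b\sqrt{x-e_0}+\cdots$. By \eqref{rauch}, $\partial_0N=\kappa_0\mathbf b/4$ and $\partial_0B=\mathbf b\mathbf b^T/4$. Therefore
\[
\partial_0Q[\nu-N]=-\tfrac14v_1^2-\tfrac12\kappa_0v_1,\qquad v_1=\mathbf b\cdot Q(\nu-N).
\]
Here $v_1$ is the coefficient of $\sqrt{x-e_0}$ in the function $v$ of Section \ref{secnarrow} for $j=1$. Let $\av$ be the mean over $|z-e_0|=\ell_1/2$. Expansion in the slit disc $D(e_0,\ell_1)\setminus E$ gives $|v_1|\ell_1^{1/2}\le C\av|v|$ and $\av Q[s]\le C$. Also $\av U\le C$, by \eqref{green}. So \eqref{mom} gives $\E v_1^2\le C/\ell_1$. Since $\kappa_0=O(\varsigma^{-1/2})$,
\[
\E\big|\partial_0Q[\nu-N]\big|=o(1/\varsigma).
\]
The same bound holds with $N$ replaced by $0$. Integrating in $e_0$, we see that $\theta(N)/\theta(0)$ changes by a factor $1+o(1)$, and that the law of $\nu$ changes by $o(1)$ in total variation. Since $W$ is bounded, \eqref{Pi} follows from \eqref{exact}, \eqref{n0} and \eqref{Dsmall}.

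We extend \eqref{Pi} to $y>0$ by analyticity. Let $\cR$ be the kernel of Section \ref{secdi} for $J^*$. Then
\[
\Pi(y)=\det\big(\cR,\ dz\text{ on the segment from }e^*\text{ to }e^*+y\varsigma\big),
\]
and the right side is entire in $y$. Since $K^{\mathrm{Ai}}$ is a projection in $L^2(\R)$, we have $\cR1_E\cR=\cR$, that is, $\int_E|\cR(x,w)|^2dx=\cR(w,\bar w)$. By \eqref{X} and \eqref{gj}, $e^g\cR(\cdot,w)\in\cE_{-N}$. Hence \eqref{key} gives
\[
\cR(z,\bar z)\le4e^{2M(z)+2\overline U(z)}/d(z).
\]
In the variable $w=(z-e^*)/\varsigma$, the rescaled kernel is thus $O(|\Im w\,\Im w'|^{-1/2})$ on compact sets. Being entire, it is locally bounded by Cauchy's formula. So $\Pi$ is locally bounded, and Vitali's theorem extends \eqref{Pi} locally uniformly to all $y$.

Finally, $M$ is concave on $J^*_0$ and tends to $-2/3$ at $w=1$. Thus $M\le-w/2$ for $w\ge1$, while $\overline U\le C\log(2+w)$. Since $\cR\ge0$, for $y\ge1$
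\[
0\le\log\Pi(+\infty)-\log\Pi(y)\le\int_{e^*+y\varsigma}^\infty\cR(x,x)dx\le Ce^{-y/2}.
\]
The convergence is therefore uniform on $[0,+\infty]$. \qed

\subsection{Two intervals. Proof of Corollary \ref{two}}
Let $n=1$, let $J$ be admissible, and put $l=\min\{e_0,0\}-e_2$. Use \eqref{sweep} with $E^\flat=(-\infty,e_2]$. On $(e_2,e_2+\frac54l)$ we have $M^\flat(x)\ge\frac16|e_2|(x-e_2)^{1/2}$. Consider the two intervals
\[
(e_2,e_2+l)\subset J_1\cup E_1,\qquad (e_2+l,e_2+\tfrac54l)\subset E_1\cup J_0.
\]
The mean of $G^\flat(\cdot,y)$ over each of them is bounded by an absolute constant. Since $M=0$ on $E_1$, averaging \eqref{sweep} gives
\[
\min(h_0,h_1)\ge C^{-1}|e_2|\,l^{1/2}-CN_1.
\]
Hence $\varrho(J)\to\infty$ when $e_2^2\,l\to\infty$. This applies to $J^*$ as well, because $e^*\ge0$. \qed

\subsection{Optimality of Theorem \ref{T1}}\label{secsharp}
Fix $n\ge1$, a large integer $l$, and points $-1<y_n<\dots<y_1<0$. Let $e_{2n}=-s$, and let $E_j$ have centre $sy_j$ and length $s\exp(-b_js^{3/2})$, where
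\[
b_j=\frac{(1+y_j)^{1/2}(1-2y_j)}{3(l+\frac14)}.
\]
For $E^\flat=(-\infty,-s]$ we then have $M^\flat(sy_j)=(l+\frac14)b_js^{3/2}$. The mean of $G^\flat(\cdot,y)$ with respect to the arcsine law of $E_j$ is $b_js^{3/2}+O(1)$ for $y\in E_j$, and $O(1)$ for $y$ in the other bands. Averaging \eqref{sweep} in this way gives $N_j\to l+\frac14$ as $s\to\infty$. It then follows from \eqref{sweep} that all $h_j\to\infty$.

The function $\omega_i$ is the $G^\flat$-potential of a measure which has mass $B_{ij}$ and constant sign on $E_j$. The same averaging gives $s^{3/2}B\to\mathrm{diag}(1/b_j)$. So $\nu=(l,\dots,l)$ with probability tending to $1$. Thus $r\to l+\frac14$ and, by Theorem \ref{T2}(a),
\[
\log P(J)-\log\cP(J)\to n\log\big(e^{-\cs}(l+\tfrac14)^{1/4}W(l)\big)=\frac n{16l}\big(1+O(1/l)\big).
\]
The order $n/r$ in \eqref{bound} is therefore attained for every $n\ge1$.

\end{document}
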